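\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AF}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NB}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Isolated singularities with large torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isolated singularities of embedding codimension $e$ that admit an effective action of a torus of rank $r\geq e+2$. Such a singularity is a hypersurface $u_1v_1+\dots+u_{r-1}v_{r-1}+g=0$, the cone over the Segre variety $\PP^1\times\PP^e$, or the cone over the Grassmannian $\Gr(2,5)$. Dimension and complexity are arbitrary. The singularity is assumed analytically irreducible, but it need not be quasihomogeneous, Cohen--Macaulay or $\QQ$-factorial.

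The main tool is a theorem on the action of isotropy groups on the normal bundle, which we deduce from Grothendieck's connectedness theorem. As applications, we describe the generic singularities of a T-variety in high codimension and bound the torus rank by the multiplicity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A variety can carry a large torus action and still have complicated singularities, but these are rarely isolated. Liendo and S\"uss \cite{LS} conclude their study of singular T-varieties with a first instance of this phenomenon. They show that an isolated factorial quasihomogeneous singularity of complexity one and dimension at least three is a hypersurface with an equation of the form $uv+g=0$. In this paper we ask when a large torus forces such a normal form, with no hypothesis on the complexity or on the class group.

We work over an algebraically closed field $k$ of characteristic $0$. Let $X$ be an affine variety of dimension $n$ with an effective action of a torus $T$ of rank $r$, so that the complexity is $n-r$. Let $x$ be an isolated singular point at which $X$ is analytically irreducible. Its \emph{embedding codimension} is
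\[e=\dim T_xX-n.\]
For hypersurfaces, $r$ can be arbitrarily large. Our main result, Theorem~\ref{main}, says that this happens only for hypersurfaces: \emph{if $e\geq2$, then $r\leq e+2$, and equality holds only for the cones over $\PP^1\times\PP^e\subset\PP^{2e+1}$ and $\Gr(2,5)\subset\PP^9$.}

The closest earlier result known to us is the bound $2\dim T\leq\dim Y+2$ of \cite{RB} for smooth complete varieties $Y$ of Picard number one other than projective space. It compares the rank with the dimension, and toric varieties show that a hypothesis on the Picard number is needed for such a comparison. Our bound involves neither the dimension nor the class group. It can be read as an analogue of Hartshorne's conjecture on small codimension \cite{Har}, in which large dimension is replaced by large symmetry. For results in this spirit on vector bundles, see \cite{IS}.

In Section~\ref{sec:prelim} we attach to $X$ an equivariant normal bundle of rank $e$ on $X\setminus\{x\}$ and treat hypersurfaces. In Section~\ref{sec:proj} we prove a criterion for $X$ to be a hypersurface. It is a local form of the argument of Fulton--Hansen and Zak for unramified projections \cite{FH,Zak}.

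In Section~\ref{sec:normal} we show that if $e\geq 2$, no nontrivial one-parameter subgroup acts trivially on the normal bundle along a fixed component through $x$ of dimension at least two. This gives the bound $r\leq e+2$.

Section~\ref{sec:extremal} deals with the case of equality. We compare the weights along low-dimensional orbits, a method familiar from \cite{GKM} and \cite{KWW}. This produces a regular graph on the coordinates of $T_xX$, which turns out to be a crown graph or the Petersen graph.

Finally, Section~\ref{sec:class} contains the classification and its applications. We do not classify the singularities with $r\leq e+1$; see Remark~\ref{next}.

Varieties are integral, and they are assumed normal only where this is stated.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be the character lattice of $T$ and let $X=\spec A$ be an affine variety with an effective $T$-action, where $r\geq1$. We fix an isolated singular point $x$ with maximal ideal $\m$, and we assume that $\widehat\OO_{X,x}$ is a domain. This holds if $X$ is normal, and also if $X$ is a cone with vertex $x$. Since $T$ is connected, it fixes $x$.

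Choose semi-invariants $z_1,\dots,z_{n+e}\in\m$ giving a basis of $\m/\m^2$, with $z_i(t\cdot y)=\chi^{w_i}(t)z_i(y)$. They define an equivariant morphism
\[\varphi:X\to V:=T_xX.\]
We write $v_i$ for the dual basis of $V$, so $v_i$ has weight $w_i\in M$.

Invariant functions separate disjoint closed $T$-stable sets. After inverting an invariant that does not vanish at $x$, we may therefore assume that $X\setminus\{x\}$ is smooth, that $\varphi$ is unramified and that $\varphi^{-1}(0)=\{x\}$. We regard each $T_yX$ as a subspace of $V$. The quotients
\[\NB_y=V/T_yX,\qquad y\neq x,\]
form an equivariant vector bundle $\NB$ of rank $e$ on $X\setminus\{x\}$, the \emph{normal bundle}.

The \emph{nullcone} $Z=\spec A/(\m\cap A^T)A$ consists of the points whose orbit closure contains $x$.

\begin{lemma}\label{null}
The map $\varphi|_Z$ is a closed embedding, and $Z\neq\{x\}$. Every closed $T$-stable subset of $Z$ that contains a point other than $x$ contains a one-dimensional orbit. If all $w_i$ lie in an open half-space, then $Z=X$.
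\end{lemma}

\begin{proof}
The weight spaces of $B=\OO(Z)$ are finite-dimensional. The support of the ideal $\bigcap_j\m^jB$ is closed and $T$-stable, and it misses $x$ by Krull's theorem. Hence it is empty. So each weight space meets $\m^jB$ trivially for $j\gg0$, and the $z_i$ generate $B$.

As a fiber of the quotient map, $Z$ has dimension at least $r$. The closure of an orbit in $Z\setminus\{x\}$ is a possibly non-normal affine toric variety with a fixed point, so it contains a one-dimensional orbit. Under the last hypothesis, the inclusion $A\subset\widehat\OO_{X,x}$ gives $A^T=k$.
\end{proof}

A one-parameter subgroup $\lambda$ of $T$ splits $V=V^-\oplus V^0\oplus V^+$ according to the sign of the weights, and it grades $A$ by the integers. Let $X^\lambda$ be its fixed scheme and $X^+=\spec A/(A_{<0})$ its attracting scheme. We denote by $X^+_y$ the fiber over $y$ of the limit map $X^+\to X^\lambda$. By \cite{BB}, at a fixed point $y\neq x$ the schemes $X^\lambda$, $X^+$ and $X_y^+$ are smooth. Their tangent spaces are the parts of $T_yX$ of zero, nonnegative and positive weight, respectively.

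\begin{lemma}\label{attr}
The limit map and the coordinates of positive weight give a closed embedding $X^+\hookrightarrow X^\lambda\times V^+$.
\end{lemma}

\begin{proof}
The ring $\OO(X^+)$ is nonnegatively graded, with degree zero part $\OO(X^\lambda)$. Let $I$ be its ideal of positive degree elements. Since $\varphi$ is unramified, the $z_i$ of positive weight span every fiber of $I/I^2$ over $X^\lambda$. Hence they generate $\OO(X^+)$ as an algebra over $\OO(X^\lambda)$.
\end{proof}

\begin{example}\label{ex}
\begin{enumerate}[(i)]
\item The $2\times(e+1)$ matrices of rank at most one form the cone over $\PP^1\times\PP^e$. It is toric of dimension $e+2$ and has embedding codimension $e$.
\item The decomposable tensors in $\bigwedge^2k^5$ form the cone over $\Gr(2,5)$. Here $n=7$, $e=3$ and $r=5$.
\item The quadric $u_1v_1+\dots+u_sv_s=0$, $s\geq 2$, has $e=1$ and $r=s+1$.
\end{enumerate}
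\end{example}

The hypersurface case is classical; cf.\ \cite{Sai,Mul}. We include the short argument.

\begin{proposition}\label{hyp}
If $e=1$, then in suitable formal coordinates $X$ is given at $x$ by $u_1v_1+\dots+u_{r-1}v_{r-1}+g=0$, where $g$ depends only on the remaining variables.
\end{proposition}

\begin{proof}
Write $\widehat\OO_{X,x}=k[[z]]/(f)$ with $f$ semi-invariant. Then $f$ has an isolated critical point, and it is invariant under a subtorus $T_0$ of rank at least $r-1$. Choose $\lambda$ in $T_0$ with $V^0=V^{T_0}$.

If $V^0\neq V$, let $u$ be a variable whose $\lambda$-weight has maximal absolute value. Some partial derivative of $f$ is nonzero on the $u$-axis. So $f$ contains a monomial $u^jv$ with $j\geq1$ and $v$ a variable. Invariance and maximality give $j=1$ and $v\neq u$. By the equivariant splitting lemma, $f=uv+f'$ in new semi-invariant coordinates, where $f'$ does not involve $u$ or $v$.

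We repeat this until all variables of nonzero weight have been split off, in pairs of opposite $T_0$-weights. Since $T_0$ acts effectively on $V$, there are at least $r-1$ pairs.
\end{proof}

\section{Unramified projections}\label{sec:proj}

We use Grothendieck's connectedness theorem in the following form \cite[Exp.~XIII, Th.~2.1]{SGA2}. Let $R$ be a complete Noetherian local ring with irreducible spectrum, and let $f_1,\dots,f_m$ be non-units with $m\leq\dim R-2$. Then the punctured spectrum of $R/(f_1,\dots,f_m)$ is connected.

\begin{lemma}\label{zak}
Let $Y$ be a normal variety, $\nu:Y\to X$ a finite morphism and $o\in\nu^{-1}(x)$. Let $g:X\to\AF^m$ be a morphism that is unramified at $\nu(y)$ for all $y\neq o$ in a neighborhood of $o$.
\begin{enumerate}[(i)]
\item If $\dim Y\geq2$, then $m>n$.
\item If $\dim Y\geq3$ and $m=n+1$, then $e=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
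Clearly $m\geq n$. Suppose that $m=n$ and $\dim Y\geq2$, or that $m=n+1$ and $\dim Y\geq3$. We may assume $g(x)=0$.

The $dg_i$ generate a submodule of $(\nu^*\Omega_X)_o$ that contains $\m_o^l\,\nu^*\Omega_X$ for some $l$. By Nakayama's lemma, this submodule is unchanged if we add elements of $\m^{l+2}$ to the $g_i$. By prime avoidance we may thus assume that $g_1,\dots,g_n$ is a system of parameters at $x$. Then $R=\widehat\OO_{X,x}$ is finite over $P=k[[t_1,\dots,t_m]]$.

Put $\widehat Y=\spec\widehat\OO_{Y,o}$ and $W=\widehat Y\times_{\spec P}\spec R$. The scheme $W$ is cut out by $m$ equations in the completion of $Y\times X$ at $(o,x)$. This completion is irreducible, because the normalization of $Y\times X$ has a single point over $(o,x)$. Its dimension is $\dim Y+n\geq m+2$. Hence $W$ minus its closed point is connected.

The graph of $\nu$ is a section of $W\to\widehat Y$. It is closed, and away from the closed point it is also an open subscheme, because $g$ is unramified there. So $W\to\widehat Y$ is an isomorphism away from the closed point. It follows that the cokernel $C$ of $P\to R$ vanishes at every non-closed point of $g\nu(\widehat Y)$. In particular $R$ is birational over the image $R'$ of $P$.

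If $m=n$, then $R=P$, which is impossible since $x$ is singular. This proves (i).

If $m=n+1$, then $R'$ is a hypersurface ring and satisfies $S_2$. So if $C\neq0$, its support has dimension $n-1$. Inside the regular scheme $\spec P$, this support meets $g\nu(\widehat Y)$ in dimension at least $(n-1)+3-(n+1)=1$, a contradiction. Hence $R=R'$, which proves (ii).
\end{proof}

\section{Weights of the normal bundle}\label{sec:normal}

\begin{theorem}\label{faithful}
Let $\lambda$ be a nontrivial one-parameter subgroup of $T$, and let $F$ be an irreducible component of $X^\lambda$ with $x\in F$ and $\dim F\geq2$. If $\lambda$ acts trivially on $\NB_y$ for some $y\in F\setminus\{x\}$, then $e=1$.
\end{theorem}

\begin{proof}
The set $F^\circ=F\setminus\{x\}$ is a connected component of the smooth scheme $X^\lambda\setminus\{x\}$. So $\lambda$ acts trivially on $\NB|_{F^\circ}$, and
\[T_yX=V^-\oplus T_yF\oplus V^+,\qquad \NB_y=V^0/T_yF,\qquad y\in F^\circ.\]
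Replacing $\lambda$ by its inverse if necessary, we may assume
\[a:=\dim V^+\ \geq\ b:=\dim V^-.\]
Then $a\geq1$. Along $F^\circ$ the scheme $X^+$ has dimension $\dim F+a$, so by Lemma~\ref{attr} it contains $F\times V^+$.

Let $\widetilde F$ be the normalization of $F$, and let $o\in\widetilde F$ lie over $x$. Put $Y=\widetilde F\times V^+$, with projection $\pi:Y\to\widetilde F$ and finite morphism $\nu:Y\to X$. The bundle $\nu^*\NB$ is defined on $Y'=Y\setminus\nu^{-1}(x)$.

\emph{Step 1: $\nu^*\NB$ is pulled back from $\widetilde F$.}
On $F^\circ\times V^+$ the surjection $V\otimes\OO\to\nu^*\NB$ kills the tangent spaces of $F^\circ\times V^+$. It therefore induces a $\lambda$-equivariant map of bundles of rank $e$,
\begin{equation}\label{iso}
\pi^*(V^0\otimes\OO/T_{F^\circ})\longrightarrow\nu^*\NB .
\end{equation}
This map is invertible along $F^\circ\times\{0\}$. The locus where it is not invertible is closed and $\lambda$-stable, so it contains the limits of its points. Hence it is empty.

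Fix $v_*\in V^+\setminus\{0\}$ and let $\mathcal E$ be the restriction of $\nu^*\NB$ to $\widetilde F\times\{v_*\}$. By \eqref{iso}, this vector bundle on $\widetilde F$ extends $V^0\otimes\OO/T_{F^\circ}$. Since $\widetilde F$ is normal of dimension at least two, the quotient map extends to $\psi:V^0\otimes\OO_{\widetilde F}\to\mathcal E$. For the same reason, \eqref{iso} extends to an isomorphism
\[\pi^*\mathcal E\simeq\nu^*\NB\quad\text{on }Y'.\]
It is equivariant for the trivial action of $\lambda$ on $\mathcal E$, and it identifies $\pi^*\psi$ with the natural map $V^0\otimes\OO\to\nu^*\NB$.

\emph{Step 2: $\psi(o)$ has rank at least $e-1$.}
Let $Q$ be the cokernel of $\psi(o)$ and suppose $q=\dim Q\geq1$. For $v\in V^+\setminus\{0\}$, the surjection $V\to\NB_{\nu(o,v)}=\mathcal E(o)$ vanishes on $V^+$ and equals $\psi(o)$ on $V^0$. It thus induces a surjection
\[\beta(v):V^-\to Q.\]
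Equivariance gives $\beta(\lambda(t)v)(\lambda(t)u)=\beta(v)(u)$. So in a basis of weight vectors, the entries of the $q\times b$ matrix $\beta$ are homogeneous of positive degree on $V^+\setminus\{0\}$. They are therefore polynomials vanishing at $0$, also when $a=1$.

Thus the maximal minors of $\beta$ vanish simultaneously exactly at the origin. Every component of the locus where a $q\times b$ matrix has rank less than $q$ has codimension at most $b-q+1$ \cite{EN}. Hence $a\leq b-q+1\leq a-q+1$, that is, $q=1$.

\emph{Step 3: projection.}
Choose a subspace $L\subseteq V^0$ of dimension $e-1$ on which $\psi(o)$ is injective. Then $\psi$ is injective on $L$ in all fibers near $o$. By Step~1, $L$ meets $T_{\nu(y)}X$ trivially for all $y\in Y'$ near $(o,0)$. So the composite $X\to V\to V/L\simeq\AF^{n+1}$ is unramified at these points $\nu(y)$. Since $\dim Y\geq3$, Lemma~\ref{zak}(ii) gives $e=1$.
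\end{proof}

\begin{corollary}\label{bound}
Assume $e\geq2$. Then $r\leq e+2$. Suppose that $r=e+2$, that $y\in Z$ has a one-dimensional orbit, and that $H$ is the identity component of its stabilizer. Then the $e$ weights of $H$ on $\NB_y$ form a basis of a hyperplane in the rational character space of $H$. This hyperplane contains no weight of $T_yX/T_y(T\cdot y)$.
\end{corollary}

\begin{proof}
A point $y$ as in the statement exists by Lemma~\ref{null}. The group $H$ has rank $r-1$. We may assume $r\geq e+2$, so that $n\geq r\geq 4$. Let $U$ be the span of the weights of $\NB_y$, and let $\alpha$ be any weight of $T_yX/T_y(T\cdot y)$.

Suppose that $U+\QQ\alpha$ is a proper subspace. Then it is annihilated by a nontrivial one-parameter subgroup $\lambda$ of $H$. The component of $X^\lambda$ through $y$ contains $\overline{T\cdot y}$, hence $x$, and it has dimension at least two. This contradicts Theorem~\ref{faithful}. Therefore
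\[r-1=\dim(U+\QQ\alpha)\leq e+1.\]
So $r=e+2$, $\dim U=e$ and $\alpha\notin U$.
\end{proof}

\section{The extremal case}\label{sec:extremal}

In this section $e\geq2$ and $r=e+2$. We identify $Z$ with its image in $V$. For a set $J$ of indices, $V_J$ denotes the span of the $v_j$ with $j\in J$.

\subsection{Vertices and squares}

\begin{definition}
An index $p$ is a \emph{vertex} if $kv_p\subseteq Z$.
\end{definition}

\begin{lemma}\label{vertex}
Vertices exist. For every vertex $p$ there is a set $N(p)$ of $e$ indices, not containing $p$, with the following properties.
\begin{enumerate}[(i)]
\item The $w_i$ with $i\in N(p)\cup\{p\}$ form a basis of a hyperplane $U_p\subset M_\QQ$, and no other $w_j$ lies in $U_p$.
\item The space $T_{v_p}X$ is spanned by the $v_j$ with $j\notin N(p)$.
\item The $w_j$ with $j\notin N(p)$ span $M_\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y$ and $H$ as in Corollary~\ref{bound}. As an $H$-module, $V\simeq T_yX\oplus\NB_y$, so the corollary shows that $V^H$ is one-dimensional. Thus every one-dimensional orbit in $Z$ lies on a coordinate axis $kv_p$, and the rational character space of its group $H$ is $M_\QQ/\QQ w_p$. Assertions (i) and (ii) now restate the corollary. Assertion (iii) holds because $H$ acts effectively on $X$, and hence on $T_yX$.
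\end{proof}

We call the elements of $N(p)$ \emph{opposite} to $p$. The indices outside $N(p)\cup\{p\}$ are called \emph{adjacent} to $p$.

\begin{lemma}\label{square}
Let $q$ be adjacent to the vertex $p$.
\begin{enumerate}[(i)]
\item The plane $V_{\{p,q\}}$ lies in $Z$. In particular $q$ is a vertex and $p$ is adjacent to $q$.
\item The set $N(p)\setminus N(q)$ is nonempty, and there is a bijection $p'\mapsto q'$ from $N(p)\setminus N(q)$ to $N(q)\setminus N(p)$ such that
\[w_p+w_{p'}=w_q+w_{q'}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H'$ be the identity component of $\ker\chi^{w_p}\cap\ker\chi^{w_q}$. The weights indexed by $N(p)\cup\{p,q\}$ form a basis of $M_\QQ$. So $H'$ acts on $\NB_{v_p}$ with $e$ distinct nonzero weights.

Choose $\lambda$ with $\langle w_p,\lambda\rangle=0<\langle w_q,\lambda\rangle$, and put $y=v_p$. By Lemma~\ref{attr}, $(X^+_y)^{H'}$ is closed in $(V^+)^{H'}$. It is smooth at $y$ with tangent space $(V^+)^{H'}$, so the two are equal. Since $X_y^+\subseteq Z$ as sets, we get $v_p+kv_q\subseteq Z$. This proves (i). Note that both adjacency and opposition are therefore symmetric relations on vertices.

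On $V_{\{p,q\}}\setminus\{0\}$ the action of $H'$ splits $\NB$ into $e$ line bundles. Each of them is trivial, and a generating section is semi-invariant, being unique up to a scalar. Each $v_i$ maps to one of these sections times a semi-invariant polynomial in $z_p,z_q$. As $w_p$ and $w_q$ are independent, this polynomial is a monomial or zero.

By Lemma~\ref{vertex}(ii), each of the line bundles is generated on the $p$-axis by a unique $v_{p'}$ with $p'\in N(p)$, and on the $q$-axis by a unique $v_{q'}$ with $q'\in N(q)$. The corresponding monomials are $z_p^a$ and $z_q^b$ up to scalars, and
\begin{equation}\label{ab}
aw_p+w_{p'}=bw_q+w_{q'}.
\end{equation}
Here $a=0$ if and only if $p'\in N(q)$, and in that case $p'=q'$. The same holds with $p$ and $q$ exchanged. So $p'\mapsto q'$ restricts to a bijection from $N(p)\setminus N(q)$ to $N(q)\setminus N(p)$, on which $a,b\geq1$.

If $N(p)=N(q)$, all these monomials are constant. Then the projection $X\to V/V_{N(p)}\simeq\AF^n$ is unramified along $V_{\{p,q\}}\setminus\{0\}$, contrary to Lemma~\ref{zak}(i).

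It remains to show $a=b=1$. Let $h$ be a linear form with kernel $U_p$. By \eqref{ab}, $h(w_{q'})=-b\,h(w_q)\neq0$. Now $q'$ is adjacent to $p$, and $q\in N(q')\setminus N(p)$. So the same argument applied to the pair $p,q'$ gives $h(w_q)=-b'h(w_{q'})$ for a positive integer $b'$. Hence $b=1$, and $a=1$ by symmetry.
\end{proof}

\subsection{The weights}

Fix a vertex, and let $S$ be the set of vertices that can be reached from it by a chain of adjacencies. An index outside $S$ is opposite to every element of $S$. Hence opposition defines a regular graph $G$ on $S$, of some degree $d\leq e$. By Lemma~\ref{square}(ii), $d\geq1$. We have $d=e$ if and only if $S$ contains all indices.

The weights are pairwise non-proportional by Lemmas~\ref{vertex} and~\ref{square}(i), so from now on we write $p$ for $w_p$. Lemma~\ref{vertex}(i) has the following consequence.
\begin{itemize}
\item[$(*)$] If $p$ is a vertex and $a,b,c\in N(p)\cup\{p\}$ are distinct, then $a+b-c$ is not a weight of $V$.
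\end{itemize}

For adjacent $p,q\in S$ we write
\[N(p)\setminus N(q)=\{p_1,\dots,p_m\},\quad N(q)\setminus N(p)=\{q_1,\dots,q_m\},\quad p+p_i=q+q_i.\]
All $p_i$ and $q_i$ lie in $S$. We also put $C=C(p,q)=N(p)\cap N(q)\cap S$, so that $m+|C|=d$.

\begin{lemma}\label{crown}
In this notation the following hold.
\begin{enumerate}[(i)]
\item The vertex $p_i$ is opposite to $q_j$ if and only if $i\neq j$.
\item No element of $C$ is opposite to any $p_i$ or $q_i$, and no two of the $p_i$ are opposite.
\item We have $N(p)\setminus N(q_1)=\{p_1\}\cup C$ and $|C(p,q_1)|=m-1$.
\item If $m\geq2$, then $|C|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $q_i\in N(p_i)$, then $q=p+p_i-q_i$ violates $(*)$ at $p_i$. Now let $i\neq j$ and suppose $q_j\notin N(p_i)$. Lemma~\ref{square} for the pair $p_i,q$ gives a weight $s$ with $p_i+s=q+q_j=p+p_j$. This violates $(*)$ at $p$.

(ii) If $c\in C$ were opposite to $p_i$ or $q_i$, the relation $p+p_i=q+q_i$ would violate $(*)$ at $c$. If $p_j\in N(p_i)$, then by (i) the relation $q=p+p_j-q_j$ violates $(*)$ at $p_i$.

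(iii) This follows from (i) and (ii).

(iv) Suppose $m\geq2$ and that $c,c'\in C$ are distinct. By (iii), both lie in $N(p)\setminus N(q_1)$. Let $u=p+c'-q_1$ be the partner of $c'$ in $N(q_1)\setminus N(p)$. By (i) for the pair $p,q_1$, the vertex $u$ is opposite to $c$. It is not opposite to $p_2$, since otherwise $c'=q_1+u-p$ would violate $(*)$ at $p_2$. By (ii), $p_2$ and $c$ are adjacent. So Lemma~\ref{square} gives $s\in N(p_2)$ with
\begin{equation}\label{two}
p_2+s=c+u=c+c'+p-q_1.
\end{equation}
Now apply Lemma~\ref{square} to the pair $p_2,q$. Either $s\in N(q)$, or $p_2+s=q+t$ with $t\in N(q)$. Recall that $p_2=q+q_2-p$. In both cases, the expansion of $p_2+s$ in the basis $N(q)\cup\{p,q\}$ of $M_\QQ$ involves at most one element of $C$. This contradicts \eqref{two}.
\end{proof}

\begin{proposition}\label{weights}
One of the following holds.
\begin{enumerate}[(i)]
\item We have $\dim V=2e+2$, and the weights are $\beta_j$ and $\beta_j+\alpha$ for $0\leq j\leq e$, where $\alpha,\beta_0,\dots,\beta_e$ is a basis of $M_\QQ$.
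\item We have $e=3$ and $\dim V=10$, and the weights are $\varepsilon_i+\varepsilon_j$ for $1\leq i<j\leq5$, where $\varepsilon_1,\dots,\varepsilon_5$ is a basis of $M_\QQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first exclude $d=1$. In that case $|S|=n+1$. Fix $p\in S$ with opposite $p'\in S$. The vertices adjacent to $p$ come in pairs with $q+q'=p+p'$. Let $\lambda$ be a one-parameter subgroup whose kernel in $M_\QQ$ is $U_p$. Let $J$ consist of $p$ and the indices of positive $\lambda$-weight, so that $J$ contains one member of each pair. By Lemma~\ref{vertex}(iii), $J\cup\{p'\}$ spans $M_\QQ$, and so $|J|\geq3$.

All of $V^+$ is tangent to $X$ at $v_p$. Hence $X^+_{v_p}=V^+$ by Lemma~\ref{attr}, and $V_J\subseteq Z$. By Lemma~\ref{vertex}(ii), the coordinate projection $X\to V_S\simeq\AF^{n+1}$ is unramified at each $v_j$ with $j\in J$. Its ramification locus is closed and $T$-stable, and the only one-dimensional orbits in $V_J$ are the punctured axes. By Lemma~\ref{null} the projection is thus unramified along $V_J\setminus\{0\}$. Lemma~\ref{zak}(ii) gives $e=1$, a contradiction. So $d\geq2$.

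\emph{Case 1: $C(p,q)=\emptyset$ for some adjacent pair in $S$.}
Then $m=d$. By Lemma~\ref{crown}(i), every element of $K=\{p,q,p_1,q_1,\dots,p_d,q_d\}$ has $d$ opposites in $K$. So no edge of $G$ leaves $K$.

Suppose $u\in S\setminus K$. Then $u$ is adjacent to $p$ and $C(p,u)=\emptyset$. Since $d\geq2$, Lemma~\ref{crown}(i) for the pair $p,u$ shows that $p_1$ is opposite to an element of $N(u)\cap S$. This element lies outside $K$, a contradiction. Hence $S=K$.

The span of $K$ has dimension $d+2$, so Lemma~\ref{vertex}(iii) gives $d=e$. We obtain (i) with $\alpha=p-q$, $\beta_0=q$ and $\beta_j=p_j$.

\emph{Case 2: $C(p,q)\neq\emptyset$ for all adjacent pairs in $S$.}
By Lemma~\ref{crown}(iii) we have $m\geq2$ for every pair, so $|C|=1$ for every pair by (iv). Applying (iii) again gives $m=2$ and $d=3$. Thus $G$ is a cubic graph in which any two vertices not joined by an edge have exactly one common neighbor. It has no triangles by Lemma~\ref{crown}(ii). Hence $G$ is the Petersen graph.

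We index $S$ by the two-element subsets of $\{1,\dots,5\}$, with opposite meaning disjoint. By Lemma~\ref{crown}(i), partners under the bijection of Lemma~\ref{square} are not opposite. This determines the bijection, and we get
\[w_{ij}+w_{kl}=w_{ik}+w_{jl}\qquad\text{for distinct }i,j,k,l.\]
These relations show that $\varepsilon_i=\frac12(w_{ij}+w_{ik}-w_{jk})$ does not depend on $j$ and $k$, and that $w_{ij}=\varepsilon_i+\varepsilon_j$. By Lemma~\ref{vertex}(iii) the $\varepsilon_i$ span $M_\QQ$, whose dimension is $e+2\geq5$. So $e=d=3$, and (ii) holds.
\end{proof}

\subsection{The equations}

\begin{proposition}\label{equations}
After rescaling the coordinates, $\varphi$ identifies $X$ with the cone over $\PP^1\times\PP^e$ in case (i) of Proposition~\ref{weights}, and with the cone over $\Gr(2,5)$ in case (ii).
\end{proposition}

\begin{proof}
In both cases the weights lie on an affine hyperplane that misses the origin. By Lemma~\ref{null}, $X$ is a closed cone in $V$. It lies in no coordinate hyperplane.

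In case (i) we have $n=e+2=r$. So $X$ is the closure of the orbit of a point with nonzero coordinates, and we may scale these coordinates to be $1$. This orbit closure is the variety of Example~\ref{ex}(i).

In case (ii), let $\lambda$ take the values $0,0,s,s,s$ on $\varepsilon_1,\dots,\varepsilon_5$, for a suitable integer $s>0$. Then $X\cap\{z_{12}=1\}$ is the attracting fiber over $v_{12}$. It is positively graded and smooth at its vertex. So it is an affine space, with coordinates $a_i=z_{1i}$ and $b_i=z_{2i}$ for $i=3,4,5$. Comparing weights under the stabilizer of $v_{12}$ shows that on this space $z_{ij}$ is a linear combination of $a_ib_j$ and $a_jb_i$ for $3\leq i<j$.

Consequently the monomials $z_{12}z_{ij}$, $z_{1i}z_{2j}$, $z_{1j}z_{2i}$ satisfy exactly one linear relation on $X$, and the first of them occurs in it. The same argument applies at every vertex. So for every four-element subset of $\{1,\dots,5\}$ there is a unique such relation, and its three coefficients are nonzero. After rescaling,
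\[z_{ij}=a_ib_j-\gamma_{ij}a_jb_i,\qquad\gamma_{ij}\in k^*,\quad 3\leq i<j\leq5.\]
The relation for $\{1,3,4,5\}$ says that $a_3z_{45}$, $a_4z_{35}$ and $a_5z_{34}$ are linearly dependent. This is equivalent to $\gamma_{35}=\gamma_{34}\gamma_{45}$. So $\gamma_{ij}=c_j/c_i$ for some $c_i\in k^*$, and
\[c_iz_{ij}=(c_ia_i)b_j-(c_ja_j)b_i.\]
Up to rescaling, this is the standard affine chart of $\Gr(2,5)$. Since $X$ is an irreducible cone, it is the closure of the cone over this chart.
\end{proof}

\section{Classification and applications}\label{sec:class}

\begin{theorem}\label{main}
Let $X$ be an affine variety with an effective action of a torus of rank $r$. Let $x$ be an analytically irreducible isolated singular point of embedding codimension $e$. If $r\geq e+2$, then one of the following holds.
\begin{enumerate}[(i)]
\item We have $e=1$, and $X$ is given formally at $x$ by
\[u_1v_1+\dots+u_{r-1}v_{r-1}+g=0,\]
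where $g$ depends only on the remaining variables.
\item We have $e\geq2$ and $r=e+2$, and $X$ is the cone over $\PP^1\times\PP^e\subset\PP^{2e+1}$.
\item We have $e=3$ and $r=5$, and $X$ is the cone over $\Gr(2,5)\subset\PP^9$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $e=1$ this is Proposition~\ref{hyp}. For $e\geq2$, combine Corollary~\ref{bound} with Propositions~\ref{weights} and~\ref{equations}. In the latter case all invariant functions are constant, so the localization made in Section~\ref{sec:prelim} did not change $X$.
\end{proof}

All three cases occur, by Example~\ref{ex}. The cones in (ii) have infinite class group. So the cone over $\Gr(2,5)$ is the only $\QQ$-factorial singularity in the theorem that is not a hypersurface.

By taking slices we obtain a statement about arbitrary singular loci.

\begin{corollary}
Let $X$ be a normal T-variety of complexity $c$. Let $\Sigma$ be an irreducible component of its singular locus, and let $e$ be the embedding codimension of $X$ at a general point of $\Sigma$. If $e\geq2$, then
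\[\operatorname{codim}\Sigma\leq c+e+2.\]
If equality holds, then at a general point of $\Sigma$ there is a transversal slice isomorphic to the cone over $\PP^1\times\PP^e$ or over $\Gr(2,5)$.
\end{corollary}

\begin{proof}
By Sumihiro's theorem \cite{Sum}, $X$ is covered by invariant affine open sets, so we may assume it is affine. Let $H$ be the identity component of the kernel of the action on $\Sigma$. Its rank is at least $\dim T-\dim\Sigma=\operatorname{codim}\Sigma-c$.

The restriction map $\OO(X)^H\to\OO(\Sigma)$ is onto. So there is an $H$-invariant morphism $X\to\AF^{\dim\Sigma}$ that is generically \'etale on $\Sigma$. Its fiber through a general point $y\in\Sigma$ is normal and has an isolated singularity of embedding codimension $e$ at $y$. Each component of a general fiber meets the open set on which $T$ acts freely. Hence $H$ acts effectively on the component through $y$, and Theorem~\ref{main} applies.
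\end{proof}

\begin{corollary}
Let $Y\subset\PP^N$ be a smooth nondegenerate variety of codimension $e\geq2$, preserved by a subtorus of $\mathrm{PGL}_{N+1}$ of dimension greater than $e$. Then $Y$ is the Segre variety $\PP^1\times\PP^e$ or the Grassmannian $\Gr(2,5)\subset\PP^9$.
\end{corollary}

\begin{proof}
The affine cone over $Y$ is analytically irreducible at its vertex, has embedding codimension $e$ there, and carries an effective action of a torus of rank at least $e+2$.
\end{proof}

\begin{corollary}
Let $x$ be an isolated Cohen--Macaulay singularity of multiplicity $\mu\geq3$ on a normal affine T-variety. Then $r\leq\mu+1$, with equality only for the cone over $\PP^1\times\PP^{\mu-1}$.
\end{corollary}

\begin{proof}
If $e=1$, then $r\leq1$ by Proposition~\ref{hyp}. Otherwise Abhyankar's inequality $e\leq\mu-1$ \cite{Abh} gives $r\leq e+2\leq\mu+1$. The cone over $\Gr(2,5)$ has $r=\mu=5$, so equality can hold only in case (ii) of Theorem~\ref{main}.
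\end{proof}

\begin{remark}\label{next}
For $r=e+1$ new singularities appear. Among them are the cones over $\PP^2\times\PP^2\subset\PP^8$ and over the spinor tenfold in $\PP^{15}$. In this range the weights of $\NB_y$ along a one-dimensional orbit may span the whole character space of the stabilizer. Theorem~\ref{faithful} then imposes no condition at $y$, and our method does not give a classification.
\end{remark}

\begin{thebibliography}{SGA2}

\bibitem[Abh]{Abh} S.~S. Abhyankar, \emph{Local rings of high embedding dimension}, Amer. J. Math. 89 (1967), 1073--1077.

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[EN]{EN} J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A 269 (1962), 188--204.

\bibitem[FH]{FH} W.~Fulton and J.~Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.

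\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem[IS]{IS} N.~Ilten and H.~S\"uss, \emph{Equivariant vector bundles on T-varieties}, Transform. Groups 20 (2015), 1043--1073.

\bibitem[KWW]{KWW} L.~Kennard, M.~Wiemeler and B.~Wilking, \emph{Splitting of torus representations and applications in the Grove symmetry program}, arXiv:2106.14723.

\bibitem[LS]{LS} A.~Liendo and H.~S\"uss, \emph{Normal singularities with torus actions}, arXiv:1005.2462.

\bibitem[Mul]{Mul} G.~M\"uller, \emph{Reduktive Automorphismengruppen analytischer $\mathbf{C}$-Algebren}, J. Reine Angew. Math. 364 (1986), 26--34.

\bibitem[RB]{RB} \emph{A rank bound for the automorphism group of smooth complete varieties of Picard number one}, preprint, arXiv:2612.31215.

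\bibitem[Sai]{Sai} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Sum]{Sum} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[Zak]{Zak} F.~L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}
\end{document}
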